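# Sharp rates for tâtonnement in linear Fisher markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nan, Gao and Kroer proved that tâtonnement with constant step $\eta$ comes within $O(\sqrt\eta)$ of the equilibrium prices of a linear Fisher market. We prove that the true radius is $\Theta(\eta)$. The bound holds from the first round, and its constant depends only on the total budget and the extreme equilibrium prices. With decreasing steps, the last iterate has price error $O(1/T)$ and objective gap $O(1/T^2)$. Plain tâtonnement therefore attains, without logarithmic factors, the rate previously obtained by smoothing and Nesterov momentum. Matching lower bounds hold even for adaptive step sizes. Finally, in almost every linear market, multiplicative tâtonnement with a preset schedule has error exponentially small in the horizon.

## 1. Setting and previous results

There are $m$ divisible goods in unit supply. Buyer $i$ has budget $B_i>0$, and $B=\sum_iB_i$. The valuation matrix $v\ge0$ has no zero row or column. At prices $p>0$, buyer $i$ spends $b_{ij}$ on good $j$ and keeps $b_{i0}$. A market may mix three kinds of buyers.

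- A *linear* buyer spends her budget on goods attaining $\psi_i(p)=\max_jv_{ij}/p_j$.
- A *quasi-linear* buyer does the same, treating money as an extra good $0$ with $v_{i0}=p_0=1$.
- A *CES* buyer (substitutes case) spends her budget in proportion to $(v_{ij}/p_j)^{c_i}$, where $c_i>0$. For her, $\psi_i(p)=(\sum_j(v_{ij}/p_j)^{c_i})^{1/c_i}$.

A *spending vector at $p$* is any $b\in\mathbb R^m$ with $b_j=\sum_ib_{ij}$ that arises this way, with ties broken or split arbitrarily. The equilibrium $p^*>0$ is the unique price vector that is a spending vector at itself. It satisfies $\sum_jp_j^*\le B$ and minimizes the dual Eisenberg–Gale objective
$$F(p)=\sum_jp_j+\sum_iB_i\log\psi_i(p).$$
Write $p_{\min}=\min_jp_j^*$, $p_{\max}=\max_jp_j^*$, and $\Delta(p)=\max_j|p_j/p_j^*-1|$.

With excess demand $z_j=b_j/p_j-1$, the additive, multiplicative and entropic tâtonnement rules are
$$\text{(A)}\ \ p_j^+=p_j+\eta z_j,\qquad \text{(M)}\ \ p_j^+=p_j(1+\eta z_j),\qquad \text{(E)}\ \ p_j^+=p_je^{\eta z_j}.$$

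**Known for tâtonnement.** Let $\tilde p_j=\frac{\min_iB_i}{4m}\max_i\frac{v_{ij}}{\|v_i\|_\infty}$. For (A) in a linear market, with $p^0\ge\tilde p$ and $\eta<\min_j\tilde p_j/(2m)$, the main theorem of Nan, Gao and Kroer [1] states
$$\|p^t-p^*\|_2^2\le(1-2\alpha\eta)^t\|p^0-p^*\|_2^2+e_\eta .\tag{1}$$
Here $\alpha\le p_{\min}/(2B^2)$, and $e_\eta=\Theta(\eta)$ satisfies $e_\eta\ge\frac{\eta}{2\alpha}(B/\min_j\tilde p_j)^2$. They also prove a quasi-linear analogue. Earlier, Cole and Tao [3] proved approximate convergence of a modified rule (E) under a large-market assumption.

**Known for accelerated price adjustment.** Chen, Jiang and So [2] replace demand by a smoothed demand and add Nesterov momentum. They reach $F(p)-F(p^*)\le\varepsilon$ in $\tilde O(\varepsilon^{-1/2})$ rounds, against the $\tilde O(\varepsilon^{-1})$ they quote for tâtonnement. They also give a separate procedure that rounds sufficiently accurate prices to $p^*$.

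**Related results.** Finster et al. [4] obtain an $O(\eta)$ radius in trading networks, where the potential is polyhedral and grows linearly away from its minimizers. Our $F$ can grow quadratically.

In a linear market, (M) is the Frank–Wolfe method for Shmyrev's program [5]. Fast Frank–Wolfe rates on polytopes are known under strict complementarity [6]. Harks [7] recently proved an $O(1/t)$ distance bound for Frank–Wolfe on monotone variational inequalities over polytopes, with a coercivity condition and a unique solution. He also proved a matching lower bound for prescribed schedules. See [8, 9] for related boundedness theorems. We therefore do not claim the exponent $1/t$ for Frank–Wolfe as new. For (M), the contribution of Theorem 1 is its explicit and optimal constant. Rule (A), the subject of [1], is not a Frank–Wolfe iteration.

## 2. Results

The table gives the worst-case dependence on accuracy for (A) and (M). The upper bounds also hold for (E).

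| Quantity | Tâtonnement [1, 2] | Accelerated method [2] | Tâtonnement, this paper |
|---|---|---|---|
| Limiting price error, constant step $\eta$ | $O(\sqrt\eta)$ | – | $\Theta(\eta)$ |
| Rounds to price error $\delta$, constant step | $O(\delta^{-2}\log\delta^{-1})$ | – | $\Theta(\delta^{-1}\log\delta^{-1})$ |
| Rounds to price error $\delta$ | $\tilde O(\delta^{-2})$ | $\tilde O(\delta^{-1})$ | $\Theta(\delta^{-1})$ |
| Rounds to objective gap $\varepsilon$ | $\tilde O(\varepsilon^{-1})$ | $\tilde O(\varepsilon^{-1/2})$ | $\Theta(\varepsilon^{-1/2})$ |

Fix any $p^0>0$. Put $\Delta_0=\Delta(p^0)$ and $\ell=\min\{1,\min_jp_j^0/p_j^*\}$, and define the following constants.

| Rule | $\Gamma$ | $\mu$ | Admissible first step |
|---|---|---|---|
| (A) | $Bp_{\max}/p_{\min}^3$ | $1/((3+\Delta_0)p_{\max})$ | $\eta_0\le\ell/(8\Gamma)$ |
| (M) | $B/p_{\min}$ | $1$ | $\eta_0\le1/2$ |
| (E) | $B/p_{\min}$ | $1/3$ | $\eta_0\le\ell/(8\Gamma)$ |

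**Theorem 1 (prices).** *Run any of the three rules with steps $\eta_0\ge\eta_1\ge\dots>0$, where $\eta_0$ is admissible. Then prices stay positive and $\Delta(p^t)\le R_t$, where $R_t$ is the nonincreasing sequence*
$$R_0=\Delta_0+8\Gamma\eta_0,\qquad R_{t+1}=(1-\mu\eta_t)R_t+8\mu\Gamma\eta_t^2 .$$
*For a constant step $\eta$, this gives*
$$\Delta(p^t)\le(1-\mu\eta)^t\Delta_0+8\Gamma\eta .\tag{2}$$
*For $\eta_t=\eta_0/(1+\mu\eta_0t/2)$, it gives*
$$\Delta(p^t)\le R_t\le\Delta_0(\eta_t/\eta_0)^2+16\Gamma\eta_t=O(1/t).\tag{3}$$

No nondegeneracy is assumed. The constants do not involve bang-per-buck gaps, the smallest equilibrium spending, or elasticities.

Theorem 1 squares the normalized error term of (1), including its dependence on the market.

**Corollary.** *Under the hypotheses of (1), if $e_\eta\le B^2$, then*
$$\limsup_{t\to\infty}\frac{\|p^t-p^*\|_2^2}{B^2}\le\frac14\Big(\frac{e_\eta}{B^2}\Big)^2 .$$

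Because $F$ is nonsmooth, (3) alone gives only an $O(1/t)$ objective gap. A final phase of shrinking steps squares this rate.

**Theorem 2 (objective).** *Let $\chi=\Gamma/\mu$, let $\eta_0$ be admissible, and let $T\ge\max\{144\chi,\ \Delta_0/(\mu\Gamma\eta_0^2)\}$ be an integer. Run any of the three rules with*
$$\eta_t=\frac{\eta_0}{1+\mu\eta_0t/2}\quad(t\le T),\qquad \eta_t=\eta_T\Big(\frac{2T-t}{T}\Big)^2\quad(T\le t<2T).$$
*Then $F(p^{2T})-F(p^*)\le C\,B\chi^4/T^2$ for an absolute constant $C$.*

For (M) with $\eta_0=1/2$, the first phase is $\eta_t=2/(t+4)$, so the schedule uses no market parameters. The gain over [2] is in the dependence on $\varepsilon$ and in using only actual demand, without momentum. The dependence on $\chi$ is worse than that of the accelerated method, and we have not optimized it.

**Theorem 3 (lower bounds).** *Suppose every buyer breaks ties in favor of the smallest index. Consider trajectories with positive prices.*

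*(a) For every $m\ge2$ and every $p^*>0$ there is a linear market with equilibrium $p^*$ in which every constant step $\eta$ gives*
$$\limsup_t\Delta(p^t)\ge\min\{1/4,\ \Gamma'\eta/8\}.$$
*Here $\Gamma'=\Gamma$ for (M) and (E), and $\Gamma'=\Gamma p_{\min}/p_{\max}$ for (A).*

*(b) For each of (A) and (M) there are a linear market and a starting point such that all step sequences $\eta_t\in[0,1)$, even adaptive ones, satisfy*
$$\Delta(p^t)\ge\frac1{14(t+1)},\qquad F(p^t)-F(p^*)\ge\frac1{784(t+1)^2}\qquad\text{for all }t .$$
*For a constant step, also $\Delta(p^t)\ge\frac1{14}\max\{\eta,(1-\eta)^t\}$.*

Thus the radius in (2) is optimal up to an absolute constant for (M) and (E). For (A) it is optimal up to a further factor $p_{\max}/p_{\min}$.

Call a linear market *nondegenerate* if, in some equilibrium, every buyer spends a positive amount on each good that maximizes $v_{ij}/p_j^*$.

**Theorem 4 (generic markets).** *For every $v$, almost every budget vector gives a nondegenerate linear market. For every nondegenerate linear market there is $\bar\eta>0$ with the following property. For all $0<\eta\le\bar\eta$, all $p^0>0$ and all $T$, rule (M) with $\eta_t=\eta(1-\eta)^{\max\{0,t-T\}}$ satisfies*
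$$\Delta(p^{2T})\le(10\Delta_0+\sqrt\Gamma)(1-\eta)^T .$$

The market used for (A) in Theorem 3(b) is nondegenerate, so Theorem 4 separates the two rules.

## 3. Two lemmas

For a vector $x$ and a set $S\subseteq[m]$, write $x(S)=\sum_{j\in S}x_j$.

The first lemma is a form of gross substitutability. Comparing price ratios to study stability goes back to Arrow, Block and Hurwicz [10].

**Lemma 1.** *Let $b,b'$ be spending vectors at $p,q$. Put $r_j=p_j/q_j$ and $r_0=1$. Let $a\in\mathbb R^m$ and $a_0=0$. Suppose that $a_j>a_k$ implies $r_j>r_k$ for all $j,k\in\{0,\dots,m\}$. Then $\sum_ja_j(b_j-b_j')\le0$.*

*Proof.* Fix a buyer $i$, and suppose $b_{ij}>b'_{ij}$ and $b_{ik}<b'_{ik}$. We claim that $r_j\le r_k$.

If she is linear or quasi-linear, then $j$ is optimal at $p$ and $k$ is optimal at $q$. Multiplying $v_{ij}/p_j\ge v_{ik}/p_k$ by $v_{ik}/q_k\ge v_{ij}/q_j$ gives the claim. If she is CES, then $b_{il}=\lambda b'_{il}r_l^{-c_i}$ for all $l$, with a common $\lambda>0$. The claim again follows.

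Hence $a_j\le a_k$ for every such pair. Since $\sum_{j=0}^m(b_{ij}-b'_{ij})=0$, we get $\sum_ja_j(b_{ij}-b'_{ij})\le0$. Sum over $i$. ∎

From now on, $r_j=p_j/p_j^*$. Take $q=b'=p^*$, and let $a$ be plus or minus an indicator vector. This gives
$$b(L)\ge p^*(L)\quad\text{if }L=\{j:r_j<\theta\},\ \theta\le1,\tag{4}$$
$$b(U)\le p^*(U)\quad\text{if }U=\{j:r_j\ge\theta\},\ \theta>1.\tag{5}$$

These inequalities control only level sets of $r$, and a discrete step can reorder the goods. We therefore constrain all sets at once, in such a way that a set which is not a level set has enough slack to absorb one step.

For weights $w_j>0$ and a number $\kappa>0$, define
$$\sigma_h(S)=\sum_{j\in S}w_jh_j-\kappa\,w(S)^2,\qquad K_\kappa=\{h\in\mathbb R^m:\sigma_h(S)\ge0\text{ for all }S\subseteq[m]\}.$$
Up to scaling and translation, this is the single-machine scheduling polyhedron studied by Queyranne [11]. Let $W=w([m])$ and $w_{\min}=\min_jw_j$. Three facts are immediate:

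- Every $h\in K_\kappa$ is positive.
- Every $h\ge\kappa W\mathbf 1$ lies in $K_\kappa$.
- $K_\kappa\subseteq K_{\kappa'}$ when $\kappa'\le\kappa$.

**Lemma 2.** *Let $h\in K_\kappa$, let $\emptyset\ne X\subseteq S$, and put $c=\min_{j\in X}h_j$.*

*(a) $\sigma_h(S)\ge w(X)\,\big(c-2\kappa w(S)+\kappa w(X)\big)$.*

*(b) If $Y\cap S=\emptyset$ and $h_k\le c$ for all $k\in Y$, then $\sigma_h(S)\ge\kappa\,w(X)w(Y)$.*

*Proof.* Part (a) follows by expanding $\sigma_h(S)\ge\sigma_h(S)-\sigma_h(S\setminus X)$. For (b), assume $Y\neq\emptyset$. In the same way,
$$\sigma_h(S)\ge\sigma_h(S)-\sigma_h(S\cup Y)\ge w(Y)\big(2\kappa w(S)+\kappa w(Y)-c\big).$$
Divide this by $w(Y)$, divide (a) by $w(X)$, and add:
$$\sigma_h(S)\Big(\frac1{w(X)}+\frac1{w(Y)}\Big)\ge\kappa\big(w(X)+w(Y)\big).$$
This is (b). ∎

## 4. Proof of Theorem 1

Consider one step of size $\eta$ from $p>0$, with $\eta\le1/2$ under (M) and (E). Put $\gamma=\Gamma\eta$, and choose
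$$w_j=(p_j^*)^2,\quad\kappa=2\eta/p_{\min}^3\quad\text{for (A)};\qquad w_j=p_j^*,\quad\kappa=2\eta/p_{\min}\quad\text{for (M), (E)}.$$
In all cases,
$$\kappa W\le2\gamma,\qquad\kappa w_{\min}w_j\ge2\eta p_j^*,\qquad\Gamma w_{\min}\ge B.\tag{6}$$

For a fixed nonempty set $S$, write $s=w(S)$ and $H=\sum_{j\in S}w_jr_j$. Let $H^+$ be the value of $H$ after the step. Then
$$H^+=H+\eta\Big(\sum_{j\in S}\frac{b_j}{r_j}-p^*(S)\Big)\ \text{ under (A)},\qquad H^+=(1-\eta)H+\eta b(S)\ \text{ under (M)}.$$

**Lemma 3 (lower barrier).** *Suppose $r-V\mathbf 1\in K_\kappa$ and $\tau:=V+4\gamma\le1$. Under (A), suppose also that $\tau>0$. Then $r^+-V^+\mathbf 1\in K_\kappa$, where $V^+=V+\mu\eta(1-\tau)$.*

*Proof.* Fix $S\ne\emptyset$. Put $h=r-V\mathbf 1$ and $\sigma=\sigma_h(S)$, so that $H=Vs+\kappa s^2+\sigma$. We must show $H^+\ge V^+s+\kappa s^2$.

Let $\theta$ be the minimum of $\tau$ and all $r_k$ with $k\notin S$. Let $L=\{j:r_j<\theta\}\subseteq S$ and $D=S\setminus L$. We claim that
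$$\sigma\ge\kappa w_{\min}w(D)\ge2\eta\,p^*(D).$$
The second inequality follows from (6). For the first, assume $D\neq\emptyset$. If $\theta=r_k$ for some $k\notin S$, apply Lemma 2(b) with $X=D$ and $Y=\{k\}$. If $\theta=\tau$, then $h_j\ge4\gamma\ge2\kappa W$ on $D$, and Lemma 2(a) gives $\sigma\ge\kappa w(D)^2$. This proves the claim. Also, $b(L)\ge p^*(L)$ by (4).

*Rule (A).* On $L$ we have $1/r_j\ge2-r_j\ge2-\tau$. Hence
$$H^+-H\ge\eta\big((1-\tau)p^*(S)-(2-\tau)p^*(D)\big)\ge\eta(1-\tau)s/p_{\max}-\sigma .$$
This suffices, since $\mu\le1/p_{\max}$.

*Rule (M).* We have $\eta b(S)\ge\eta s-\sigma/2$ and $1-\eta\ge1/2$. Hence
$$H^+\ge(1-\eta)(Vs+\kappa s^2)+\eta s\ge Vs+\kappa s^2+\eta(1-\tau)s .$$

*Rule (E).* Since $e^x\ge1+x$, the value $H^+$ is at least as large as under (M). ∎

**Lemma 4 (upper barrier).** *Suppose $(1+R)\mathbf 1-r\in K_\kappa$ and $R\ge8\gamma$. Under (A) and (E), suppose also that $R\le1+\Delta_0$ and*
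$$\nu:=\gamma/\min_jr_j\le\min\{1,R/2\}.$$
*Then $(1+R^+)\mathbf 1-r^+\in K_\kappa$, where $R^+=R-\mu\eta(R-8\gamma)$.*

*Proof.* Fix $S\ne\emptyset$. Put $h=(1+R)\mathbf 1-r$, $\sigma=\sigma_h(S)$ and $\bar H=(1+R)s-\kappa s^2$, so that $H=\bar H-\sigma$. We must show
$$H^+\le\bar H-\mu\eta(R-8\gamma)s .$$

Let $k$ minimize $r_k$ over $S$. Lemma 2(a) with $X=\{k\}$ gives
$$\sigma\ge w_k(1+R-r_k-4\gamma).\tag{7}$$
Let $D=\{j\notin S:r_j\ge r_k\}$. Lemma 2(b) and (6) give $\sigma\ge2\eta p^*(D)$. If $r_k>1$, then (5) applies to $S\cup D=\{j:r_j\ge r_k\}$, and so
$$\eta b(S)\le\eta p^*(S)+\sigma/2.\tag{8}$$

*Rule (A).* Put $\tau=1+(R-8\gamma)/2$, so that $1\le\tau\le(3+\Delta_0)/2$. We claim that
$$\eta\sum_{j\in S}b_j/r_j\le\eta p^*(S)/\tau+\sigma .$$
If $r_k>\tau$, this follows from (8). If $r_k\le\tau$, then (7) and (6) give
$$\sigma\ge w_{\min}R/2\ge w_{\min}\nu\ge\eta B/\min_jr_j,$$
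which also implies the claim. Therefore
$$H^+\le\bar H-\eta\,\frac{\tau-1}{\tau}\cdot\frac{s}{p_{\max}}\le\bar H-\mu\eta(R-8\gamma)s .$$

*Rules (M) and (E).* If $r_k\le1$, then (7) gives $\sigma\ge4\gamma w_{\min}\ge4\eta B$. So (8) holds in every case, with $p^*(S)=s$. Under (M),
$$H^+\le(1-\eta)\bar H+\eta s=\bar H-\eta(R-\kappa s)s\le\bar H-\eta(R-2\gamma)s .$$

Under (E), the number $x=\eta b_j/p_j$ lies in $[0,\nu]\subseteq[0,1]$, so $e^x\le1+(1+\nu)x$. Together with $e^{-\eta}\le1/(1+\eta)$, this gives $(1+\eta)p_j^+\le p_j+(1+\nu)\eta b_j$. Summing over $S$ and using (8), we get $(1+\eta)H^+\le\bar H+(1+\nu)\eta s$. Thus
$$H^+\le\bar H-\frac{\eta}{1+\eta}(R-\nu-\kappa s)s\le\bar H-\frac\eta3(R-4\gamma)s .\qquad∎$$

**Proof of Theorem 1.** Let $\gamma_t$ and $\kappa_t$ correspond to $\eta_t$. Admissibility gives $\mu\eta_t\le1$ in all cases, and $\eta_t\le1/2$ under (M) and (E). Define
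$$V_0=\ell-4\gamma_0,\qquad V_{t+1}=V_t+\mu\eta_t(1-V_t-4\gamma_t).$$
Then $1-V_{t+1}$ is a convex combination of $1-V_t$ and $4\gamma_t$, and $R_{t+1}$ is the same combination of $R_t$ and $8\gamma_t$. Since $\gamma_t$ is nonincreasing, induction gives
$$4\gamma_t\le1-V_t\le R_t,\qquad8\gamma_t\le R_t,\qquad V_{t+1}\ge V_t,\qquad R_{t+1}\le R_t .$$

We prove by induction that $p^t>0$ and
$$r^t-V_t\mathbf 1\in K_{\kappa_t},\qquad(1+R_t)\mathbf 1-r^t\in K_{\kappa_t}.\tag{9}$$
At $t=0$, both vectors are at least $4\gamma_0\mathbf 1\ge\kappa_0W\mathbf 1$. Assume the statement at time $t$.

Under (A) and (E) we must check the extra hypotheses of the lemmas. Admissibility gives $V_t\ge V_0\ge4\gamma_0>0$ and $R_t\le1+\Delta_0$. Hence $\nu\le\gamma_t/V_t\le1/4$. If $V_t\ge1/2$, then $\nu\le2\gamma_t\le R_t/2$. Otherwise $R_t>1/2$, and again $\nu\le R_t/2$.

Lemmas 3 and 4, with $K_{\kappa_t}\subseteq K_{\kappa_{t+1}}$, now give (9) at time $t+1$. Positivity is automatic under (M) and (E). Under (A) it follows from $V_{t+1}>0$.

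By (9), $1-R_t\le V_t\le r_j^t\le1+R_t$, so $\Delta(p^t)\le R_t$. Solving the recursion with a constant step gives (2).

For (3), put $x=\mu\eta_t/2$. Then $\eta_{t+1}=\eta_t/(1+x)\ge(1-x)\eta_t$. If (3) holds at time $t$, then
$$R_{t+1}\le(1-2x)\Delta_0(\eta_t/\eta_0)^2+16\Gamma(1-x)\eta_t\le\Delta_0(\eta_{t+1}/\eta_0)^2+16\Gamma\eta_{t+1}.\qquad∎$$

**Proof of the Corollary.** Buyer $i$'s equilibrium utility $B_i\psi_i(p^*)$ is at most $\|v_i\|_1$. Hence $p_j^*\ge\max_iB_iv_{ij}/\|v_i\|_1\ge4\tilde p_j$, and
$$e_\eta\ge16\eta B^4/p_{\min}^3\ge16\gamma B^2 .$$
In particular, $\gamma\le1/16$.

Under the hypotheses of (1), prices stay positive by [1, Lemma 1(i)]. So Lemma 3 applies in every round, starting from $V_0=\ell-4\gamma$, with $\tau$ increasing from $\ell$ to $1$. It gives $\liminf_t\min_jr_j^t\ge1-4\gamma\ge3/4$.

At some time, therefore, all $r_j^t\ge1/2\ge8\gamma$, and Theorem 1 applies from that time on. Thus $\limsup_t\Delta(p^t)\le8\gamma\le e_\eta/(2B^2)$. Finally, $\|p-p^*\|_2\le B\Delta(p)$. ∎

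## 5. Proof of Theorem 2

Use the coordinates $y_j=\log r_j$, and define
$$G(y)=\sum_jp_j^*y_j+\sum_iB_i\log\frac{\psi_i(p)}{\psi_i(p^*)} .$$
Each $\log\psi_i$ is a maximum of affine functions of $y$, or a log-sum-exp. So $G$ is finite and convex, and
$$\partial G(y)=\{p^*-b:\ b\text{ is a spending vector at }p\}.$$
It follows that $G\ge G(0)=0$, and that $G$ is $2B$-Lipschitz for $\|\cdot\|_\infty$. Moreover,
$$F(p)-F(p^*)=\sum_jp_j^*(r_j-1-\log r_j)+G(y).\tag{10}$$

The sum in (10) is $O(B\Delta^2)$ near equilibrium, so it remains to control $G$. Although $G$ oscillates along the trajectory, its minimum over a suitable small polytope around the iterate is almost monotone. This minimum plays a role like that of the Moreau envelope in [12]. Steps that vanish at the horizon are also used, for slower rates, in [13].

Keep the weights $w_j$ of Section 4. Put $\omega_j=w_j/w_{\min}$ for $j\ge1$, and $\omega_0=\omega=W/w_{\min}$. Let $Z\subset\mathbb R^m$ consist of all vectors of the form
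$$h_j=\sum_{k=0}^m\omega_k\zeta_{jk}\qquad(1\le j\le m),$$
where $(\zeta_{jk})_{0\le j,k\le m}$ is antisymmetric with entries in $[-1,1]$. Then $Z$ is a polytope, and $[-1,1]^m\subseteq Z\subseteq[-2\omega,2\omega]^m$.

**Lemma 5.** *Let $h$ maximize $\sum_jw_ja_jh_j$ over $Z$, and put $a_0=h_0=0$. Then $a_j>a_k$ implies $h_j\ge h_k+1$, for all $j,k\in\{0,\dots,m\}$.*

*Proof.* The objective equals $w_{\min}\sum_{0\le k<j\le m}\omega_j\omega_k(a_j-a_k)\zeta_{jk}$. So at a maximizer, $\zeta_{jk}=1$ whenever $a_j>a_k$.

Suppose $a_j>a_k$ with $j,k\ge1$. Every index $l$ satisfies $a_j>a_l$ or $a_l>a_k$, so $\zeta_{jl}\ge\zeta_{kl}$. For $l=k$ the difference is $1$. Hence $h_j-h_k\ge\omega_k\ge1$.

If $a_j>0$, then $h_j\ge\omega-\sum_{k\ne0,j}\omega_k=\omega_j\ge1$. The case $a_j<0$ is symmetric. ∎

Define $\Phi(y,\rho)=\min_{h\in Z}G(y-\rho h)$.

**Lemma 6 (descent).** *Let $b$ be a spending vector at the prices corresponding to $y$. Suppose that*
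$$w_j(y_j^+-y_j)=\eta(b_j-p_j^*+\xi_j)\ \text{ for all }j,\qquad\rho\ge\rho^+>2\|y^+-y\|_\infty .$$
*Then*
$$\Phi(y^+,\rho^+)\le\Phi(y,\rho)+\frac{\eta\|\xi\|_1^2}{2w_{\min}}+\frac{2\omega^2W(\rho-\rho^+)^2}{\eta}.$$

*Proof.* Let $h$ attain $\Phi(y^+,\rho^+)$, and put $u=y^+-\rho^+h$. By the optimality condition for convex minimization, there is $g=p^*-b'\in\partial G(u)$ such that $h$ maximizes $\langle g,\cdot\rangle$ over $Z$. Put $a_j=g_j/w_j$ and $\|a\|_w^2=\sum_jw_ja_j^2$.

Let $d=y-u=\rho^+h-(y^+-y)$ and $d_0=0$. By Lemma 5 and the assumption on $\rho^+$, the inequality $a_j>a_k$ implies $d_j>d_k$. The price ratios between $y$ and $u$ are $e^{d_j}$, so Lemma 1 gives $\sum_ja_j(b_j-b_j')\le0$. Therefore
$$\langle g,y-y^+\rangle=\eta\sum_ja_j(p_j^*-b_j-\xi_j)\ge\eta\|a\|_w^2-\eta\|a\|_w\frac{\|\xi\|_1}{\sqrt{w_{\min}}}.$$

For any $h'\in Z$, the subgradient inequality and the maximality of $h$ give
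$$G(y-\rho h')\ge G(u)+\langle g,y-y^+\rangle-(\rho-\rho^+)\langle g,h\rangle .$$
Also $\langle g,h\rangle\le2\omega\sqrt W\,\|a\|_w$ by Cauchy–Schwarz. Put $c_1=\eta\|\xi\|_1/\sqrt{w_{\min}}$ and $c_2=2\omega\sqrt W(\rho-\rho^+)$. Then
$$\Phi(y^+,\rho^+)-\Phi(y,\rho)\le(c_1+c_2)\|a\|_w-\eta\|a\|_w^2\le\frac{c_1^2+c_2^2}{2\eta}.\qquad∎$$

**Proof of Theorem 2.** For all three rules, $1\le\omega\le\chi$, $W\le B/\mu$, and $\eta_T\le2/(\mu T)$. Put
$$\delta=18\Gamma\eta_T\le36\chi/T\le1/4 .$$
By (3) and the assumption on $T$, we have $R_T\le\delta$. The whole schedule is nonincreasing, so Theorem 1 gives $\Delta(p^t)\le\delta$ for $T\le t\le2T$.

*Linearizing a step.* For $T\le t<2T$, we have
$$w_j(y_j^{t+1}-y_j^t)=\eta_t\lambda_j(b_j^t-p_j^t).$$
Here $\lambda_j$ equals $(p_j^*)^2/(p_j^t\hat p_j)$ under (A), $p_j^*/\hat p_j$ under (M), and $p_j^*/p_j^t$ under (E). The point $\hat p_j$ lies between $p_j^t$ and $p_j^{t+1}$ and comes from the mean value theorem.

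Thus $(1+\delta)^{-2}\le\lambda_j\le(1-\delta)^{-2}\le16/9$, and $|\lambda_j-1|\le4\delta$. The step has the form required by Lemma 6, with $\xi_j=(\lambda_j-1)(b_j^t-p_j^t)+p_j^*-p_j^t$. We get
$$\|\xi\|_1\le4\delta\cdot\tfrac94B+\delta B=10\delta B,\qquad\|y^{t+1}-y^t\|_\infty\le\tfrac{16}9\cdot\tfrac54\cdot\frac{\eta_tB}{w_{\min}}\le3\Gamma\eta_t .$$

*Choosing the radii.* Put $\rho_T=24\Gamma\eta_T$, and $\rho_{t+1}=24\Gamma\eta_t$ for $T\le t<2T$. Since $\|y^T\|_\infty\le\frac43\delta=\rho_T$, we have $\Phi(y^T,\rho_T)=0$. With $k=2T-t\ge1$,
$$\frac{(\rho_t-\rho_{t+1})^2}{\eta_t}\le(24\Gamma)^2\,\frac{\eta_T(2k+1)^2}{k^2T^2}\le\frac{9(24\Gamma)^2\eta_T}{T^2}.$$

*Summing.* Apply Lemma 6 to the last $T$ steps, and use $B\le\Gamma w_{\min}$:
$$\Phi(y^{2T},\rho_{2T})\le50\,\delta^2B\Gamma\,T\eta_T+\frac{18(24\Gamma)^2\omega^2W\eta_T}{T}=O\Big(\frac{B\chi^3}{T^2}+\frac{B\chi^4}{T^2}\Big).$$
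By the Lipschitz bound on $G$,
$$G(y^{2T})\le\Phi(y^{2T},\rho_{2T})+4B\omega\rho_{2T},\qquad\rho_{2T}\le48\chi/T^3 .$$
Finally, $r-1-\log r\le(r-1)^2$ for $r\ge1/2$, so the sum in (10) is at most $B\delta^2=O(B\chi^2/T^2)$. All implied constants are absolute. ∎

## 6. Proof of Theorem 3

**Part (a).** Take one buyer with $v=p^*$ and $B=\sum_jp_j^*\ge2p_{\min}$. In each round she spends everything on one good.

Suppose $\limsup_t\Delta(p^t)<1/4$, and let $p_j^*=p_{\min}$. Good $j$ is bought infinitely often, since otherwise its price would leave this range. At all late purchases, $p_j\le\frac54p_{\min}$ and $b_j-p_j\ge\frac38B$. So $r_j$ rises in one step by at least $\frac38\Gamma'\eta$ under (M) and (E), and by at least $\frac3{10}\Gamma'\eta$ under (A). The error before or after that step is at least half of the jump.

**Part (b), rule (A).** Take one buyer with budget $2$ and $v=(1,1)$, so that $p^*=(1,1)$. Start at $p^0=(\sqrt2,1)$, and let $Q=\|p\|_2^2-2$, so that $Q_0=1$.

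One good is unsold in each round, so $\|z\|_2\ge1$. Also
$$2\langle p,z\rangle=2(2-p_1-p_2)=\|p-p^*\|_2^2-Q\ge-Q .$$
Hence
$$Q_{t+1}\ge(1-\eta_t)Q_t+\eta_t^2 .$$
If $Q_t\ge q$ with $0<q\le1$, it follows that $Q_{t+1}\ge q-q^2/4\ge q/(1+q/3)$. By induction, $Q_t\ge3/(t+3)$. For a constant step, the recursion gives
$$Q_t\ge(1-\eta)^t+\eta\big(1-(1-\eta)^t\big)\ge\max\{\eta,(1-\eta)^t\}.$$
Since $Q\le6\Delta$ whenever $\Delta\le1$, both price bounds follow.

**Part (b), rule (M).** Take three goods and four buyers with budgets $2,1,1,2$. Their valuations are the indicator vectors of $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ and $\{3\}$. Then $p^*=(2,2,2)$. Start at $p^0=(\frac32,\frac32,3)$.

The update is $p^+=(1-\eta)p+\eta b$, and $b_3\ge2$. So prices always sum to $6$, and $x:=p_3-2$ stays positive. Put
$$d=|p_1-p_2|,\qquad\Psi=\max\{x,\ (4x+d)/7\}.$$
The cheaper of goods 1 and 2 (good 1 in a tie) receives spending $3$. The other has price $2+(d-x)/2$. There are two cases.

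- If $d\le3x$, the other good receives $1$ and good 3 receives $2$. Then $\Psi=x$, $x^+=(1-\eta)x$, and $d^+\ge2\eta-(1-\eta)d\ge2\eta-3x^+$.
- If $d>3x$, the other good receives $0$ and good 3 receives $3$. Then $\Psi=(4x+d)/7$, $x^+=(1-\eta)x+\eta$, and $d^+\ge(1-\eta)d-3\eta$.

In both cases,
$$\Psi^+\ge\max\{(1-\eta)\Psi,\ \eta/7\}.$$
Thus $\Psi^+\ge(1-7\Psi^+)\Psi$, that is, $1/\Psi^+\le1/\Psi+7$. Since $\Psi_0=1$ and $\Psi\le2\Delta$, both price bounds follow.

For the objective bound in either market, use (10), together with $G\ge0$, $p_{\min}\ge1$, and $r-1-\log r\ge\frac14\min\{1,|r-1|\}^2$. ∎

## 7. Proof of Theorem 4

Let $N_i$ be the set of goods maximizing $v_{ij}/p_j^*$.

**Genericity.** Take an equilibrium spending matrix $b^*$ of maximal support, and view the support as a bipartite graph. Suppose $j\in N_i$ but $b_{ij}^*=0$. If $i$ and $j$ were in the same component, shifting a little money around a cycle through $ij$ would enlarge the support. So they lie in different components.

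Within a component, price ratios are determined by $v$ and the graph, and the prices sum to the component's total budget. Buyer $i$'s indifference therefore forces the ratio of the two total budgets into a finite set that depends only on $v$. Hence the degenerate budget vectors lie in finitely many hyperplanes.

**Convergence.** Choose an equilibrium with $b_{ij}^*>0$ for all $j\in N_i$, and let $\beta=\min_{i,\,j\in N_i}b_{ij}^*/B\le1$. Choose $\delta_0>0$ so that each buyer $i$ demands only goods in $N_i$ whenever $\Delta(p)\le\delta_0$. Set
$$\bar\eta=\min\{\delta_0/(9\Gamma),\ \beta^2/(21\Gamma)\}.$$

Let $t_1$ be the least $t\ge0$ with $(1-\eta)^t\Delta_0\le\Gamma\eta$. If $T<t_1$, Theorem 1 gives $\Delta(p^{2T})\le R_T\le9\Delta_0(1-\eta)^T$, and we are done. Otherwise, it gives $\Delta(p^t)\le9\Gamma\eta\le\delta_0$ for all $t\ge t_1$. We consider only such $t$.

Put $u=r-\mathbf 1$ and $g_j=b_j/p_j^*-1$, so that $u^+=(1-\eta_t)u+\eta_tg$. Use the inner product $\langle u,u'\rangle=B^{-1}\sum_jp_j^*u_ju_j'$. Its norm satisfies $\|\cdot\|\le\|\cdot\|_\infty\le\sqrt\Gamma\|\cdot\|$, and $\|g\|^2\le\Gamma$.

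Let $P$ be the orthogonal projection that takes the weighted average over the goods of each component of the support graph. Put $f=u-Pu$. We bound $Pu$ and $f$ separately.

Each component receives exactly its own buyers' budgets, so $Pg=0$. Hence $Pu^+=(1-\eta_t)Pu$, and
$$\|Pu^{2T}\|_\infty\le9\Gamma\eta(1-\eta)^{T-t_1}\le\max\{\tfrac12,\,10\Delta_0\}(1-\eta)^T .\tag{11}$$
The last step uses $9\Gamma\eta\le\frac12$ if $t_1=0$, and the minimality of $t_1$ otherwise.

For $f$ we use the classical argument for geometrically decaying steps [14]. Buyer $i$ buys only goods that minimize $u_j$ over $N_i$. Therefore
$$\langle f,g\rangle=\langle u,g\rangle=\frac1B\sum_i\sum_{j\in N_i}b_{ij}^*\big(\min_{N_i}u-u_j\big)\le-\beta\sum_i\big(\max_{N_i}u-\min_{N_i}u\big)\le-\beta\|f\| .$$
The last inequality holds because, by connectivity, the sum bounds the range of $u$ on each component. Since $f^+=(1-\eta_t)f+\eta_tg$ and $\eta_t\le1/2$,
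$$\|f^+\|^2\le\|f\|^2-\beta\eta_t\|f\|+\Gamma\eta_t^2 .$$

Let $\Lambda=9\Gamma/\beta$. We claim that $\|f^t\|\le\Lambda\eta_t$ for $t\ge T$. This holds at $t=T$. The right side above is convex in $\|f\|$, so the induction hypothesis and $2\eta\Lambda^2\le8\Gamma$ give
$$\|f^{t+1}\|^2\le\eta_t^2\max\{\Gamma,\ \Lambda^2-8\Gamma\}=\eta_t^2(\Lambda^2-8\Gamma)\le(1-2\eta)\Lambda^2\eta_t^2\le\Lambda^2\eta_{t+1}^2 .$$
This proves the claim. Since $\Lambda\eta\le1/2$, we get $\|f^{2T}\|_\infty\le\frac12\sqrt\Gamma(1-\eta)^T$. Adding (11) completes the proof. ∎
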